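\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[American options and generalized shadows]{Robust bounds for American options using generalized shadow measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the highest price of an American option that is consistent with the prices of all co-maturing European options. For the put, Hobson and Norgilas \cite{HN19} found this price when there are two exercise dates and left the case of more dates open. We solve the problem for any number of dates and arbitrary marginals, with interest and dividends. The price is the maximum of an explicit concave function of the exercise probabilities, computed with one convex hull per date. It is attained by a threshold rule in an explicit model, and by a superhedge with finitely many strikes. With three dates, there may be no model that is optimal for all strikes.

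The method extends to convex Lipschitz payoffs. It rests on the generalized shadow measure of Bayraktar and Norgilas \cite{BN}, whose weak $L^1$ transport cost turns out to be an exact penalty for the marginal constraints.

Finally we treat continuous exercise, given a whole surface of European prices.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mu_1,\dots,\mu_N$ be probability measures on $\R$, increasing in convex order, and let $a_1,\dots,a_N:\R\to\R_+$ be payoff functions. A \textit{model} is a filtered probability space carrying a martingale $X$ with $X_n\sim\mu_n$ for each $n$. The robust pricing problem for an American option is to
\begin{equation}\label{eq:main}
\textrm{maximize}\quad \E[a_\tau(X_\tau)]\quad\textrm{over all models and all stopping times }\tau.
\end{equation}
Here $\tau$ takes values in $\{1,\dots,N,\infty\}$, and nothing is paid if $\tau=\infty$. The marginals encode the prices of European options, so the value $V$ of \eqref{eq:main} is the highest American price consistent with them. The main example is the put,
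\begin{equation}\label{eq:put}
a_n(x)=(K_n-q_nx)^+,\qquad K_n\in\R,\quad q_1\geq\dots\geq q_N>0.
\end{equation}
Strike $K$, interest rate $r$, dividend yield $\delta\geq0$ and exercise dates $t_n$ correspond to $K_n=Ke^{-rt_n}$ and $q_n=e^{-\delta t_n}$. Since the $K_n$ are arbitrary, the reflection $x\mapsto-x$ covers American calls as well.

The problem goes back to Neuberger \cite{Neu} and Hobson and Neuberger \cite{HNeu}. On a finite grid of prices they wrote it as a linear program, and showed that it suffices to consider models with two regimes, before and after exercise. General duality theorems were proved in \cite{ADOT,BZ}. Explicit solutions for general marginals have, to our knowledge, been confined to two dates. Hobson and Norgilas \cite{HN19,HN19b} solved the put with $N=2$ and $q_1=q_2$. They found that one model, built from the left-curtain coupling of Beiglb\"ock and Juillet \cite{BJ}, is optimal for all strikes. The case $N>2$ is left open in \cite{HN19}, with the warning that the number of types of hedges may grow exponentially. In \cite{HN25} the same authors simplified the dual problem for two dates and convex payoffs, and solved it under structural assumptions on the marginals. For the opposite, lower, bound see \cite{Mis}.

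\subsection{Our contribution}
We solve the put for every $N$, and in continuous time, with no structural assumptions on the marginals. The main tool comes from Bayraktar and Norgilas \cite{BN}. They observed that the convex hull formula for the shadow of $\eta$ in $\chi$, due to \cite{BHN}, still defines a measure when $\eta$ cannot be embedded in $\chi$ by a martingale. One only has to shift the put and call potentials by two constants $p$ and $c$, and $p+c$ is the least weak $L^1$ cost of transporting $\eta$ into $\chi$. We use this to turn \textit{any} plan of when and where to exercise, feasible or not, into a model, at a loss controlled by $p$ and $c$.

\textit{Section \ref{sec:convex}: Convex payoffs.} Suppose the $a_n$ are convex with slopes in $[-A,B]$. A plan is a sequence of measures $\alpha=(\alpha_n)$ of total mass at most one. Theorem \ref{thm:convex} states that
\begin{equation}\label{eq:introDual}
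V=\max_\alpha\sum_{n=1}^N\Big\{\int a_n\,d\alpha_n-Ap_n-Bc_n\Big\}=\min_{\psi}\sum_{n=1}^N\int(\psi_n-\psi_{n+1})\,d\mu_n,
\end{equation}
where $p_n,c_n$ are the shifts of successive generalized shadows, and the minimum is over convex $\psi_1\geq\dots\geq\psi_N\geq\psi_{N+1}=0$ with $\psi_n\geq a_n$. For $N=2$, hedges of this shape are those of \cite{HN19,HN25}. The minimum is attained for all marginals. For piecewise linear payoffs the maximization is finite-dimensional (Corollary \ref{cor:finite}).

\textit{Section \ref{sec:put}: The American put.} Here only the probabilities $m_n=\Prob(\tau\leq n)$ remain to be chosen. Let $C_n(k)=\int(x-k)^+\mu_n(dx)$, let $G_0=0$, and define $G_n$ by
\begin{equation}\label{eq:introG}
C_n-G_n=\textrm{the largest convex minorant of }C_n-G_{n-1}\textrm{ with slopes}\geq m_n-1.
\end{equation}
Set $y_n=\inf_k\{G_n(k)+m_nk\}$ and $m_0=q_{N+1}=0$. Then (Theorem \ref{thm:put})
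\begin{equation}\label{eq:introV}
V=\max_{0\leq m_1\leq\dots\leq m_N\leq1}\ \sum_{n=1}^N\big\{K_n(m_n-m_{n-1})-(q_n-q_{n+1})y_n\big\},
\end{equation}
and the objective is concave. In the optimal model the holder exercises when the price falls below a threshold, and the exercised mass always moves to its shadow in the next marginal. There is a cheapest hedge with finitely many strikes (Theorem \ref{thm:strikes}). Unlike for two dates, the optimal model may have to depend on the strikes (Proposition \ref{prop:nouniversal}).

Iterated shadows were introduced by Nutz, Stebegg and Tan \cite{NST} and taken to continuous time in \cite{BHJ}. There a fixed part of the first marginal is followed through time. Here new mass joins it at every date.

\textit{Section \ref{sec:cont}: Continuous exercise.} Given marginals $(\mu_t)_{t\in[0,T]}$, we show that an optimal model exists, that hedges with finitely many maturities approach its value, and that \eqref{eq:introV} has an exact analogue (Theorems \ref{thm:cont} and \ref{thm:contput}). On the Black--Scholes surface this gives a closed formula for puts that are sufficiently out of the money (Corollary \ref{cor:BS}).

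\section{Measures, convex hulls and shadows}\label{sec:prelim}
Let $\sM$ be the set of finite measures on $\R$ with finite first moment. For $\eta\in\sM$ write $|\eta|=\eta(\R)$, $\overline\eta=\int x\,\eta(dx)$, and
$$
P_\eta(k)=\int(k-x)^+\eta(dx),\qquad C_\eta(k)=\int(x-k)^+\eta(dx).
$$
Both potentials are convex with infimum zero, and $C_\eta(k)-P_\eta(k)=\overline\eta-|\eta|k$. In particular,
\begin{equation}\label{eq:mean}
\overline\eta=\inf_k\{C_\eta(k)+|\eta|k\}=\lim_{k\to-\infty}\{C_\eta(k)+|\eta|k\}.
\end{equation}
We write $\eta\leq\chi$ if $\chi-\eta$ is a measure, and $\eta\leq_c\chi$ for the convex order. The latter holds if and only if $|\eta|=|\chi|$, $P_\eta\leq P_\chi$ and $C_\eta\leq C_\chi$. By Strassen's theorem \cite{Str} it is also equivalent to the existence of a martingale kernel taking $\eta$ to $\chi$.

Let $f^c$ denote the largest convex minorant of $f:\R\to\R$. The map $f\mapsto f^c$ is monotone and concave, and commutes with the addition of affine functions. If $g$ is convex, then a convex $h$ satisfies $h\leq f-g$ exactly when $h+g\leq f^c$. Hence
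\begin{equation}\label{eq:hull}
(f-g)^c=(f^c-g)^c\qquad\textrm{for convex }g.
\end{equation}

For $\eta,\chi\in\sM$ with $|\eta|\leq|\chi|$, the constants
$$
p_{\eta,\chi}=\sup_k\{P_\eta(k)-P_\chi(k)\},\qquad c_{\eta,\chi}=\sup_k\{C_\eta(k)-C_\chi(k)\}
$$
are finite and non-negative.

\begin{lemma}[{Bayraktar and Norgilas \cite[Lemmas 5.1 and 5.2]{BN}}]\label{lem:shadow}
Let $\eta,\chi\in\sM$ with $|\eta|\leq|\chi|$. There is a unique $S=S^\chi(\eta)\in\sM$, the generalized shadow of $\eta$ in $\chi$, such that $S\leq\chi$, $|S|=|\eta|$ and
\begin{equation}\label{eq:shadow}
P_{\chi-S}=(P_\chi-P_\eta)^c+p_{\eta,\chi},\qquad C_{\chi-S}=(C_\chi-C_\eta)^c+c_{\eta,\chi}.
\end{equation}
\end{lemma}
The second identity is equivalent, by put-call parity, to the formula $\overline S=\overline\eta+p_{\eta,\chi}-c_{\eta,\chi}$ given in \cite{BN}. Since $f^c\leq f$, we obtain from \eqref{eq:shadow} that
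\begin{equation}\label{eq:dominate}
P_\eta\leq P_S+p_{\eta,\chi},\qquad C_\eta\leq C_S+c_{\eta,\chi}.
\end{equation}

The next lemma is known from \cite{BJ}.
\begin{lemma}\label{lem:split}
Let $\theta\leq\mu\leq_c\mu'$ and $\gamma=S^{\mu'}(\theta)$. Then $p_{\theta,\mu'}=c_{\theta,\mu'}=0$, $\theta\leq_c\gamma$ and $\mu-\theta\leq_c\mu'-\gamma$.
\end{lemma}
\begin{proof}
We have $P_\theta\leq P_\mu\leq P_{\mu'}$, and likewise for calls. So both constants vanish, and \eqref{eq:dominate} gives $\theta\leq_c\gamma$. The function $P_{\mu-\theta}$ is a convex minorant of $P_{\mu'}-P_\theta$, and thus $P_{\mu-\theta}\leq P_{\mu'-\gamma}$. The same argument applies to calls.
\end{proof}

Fix $A,B\geq0$, and let $\sC$ be the set of convex functions on $\R$ with all slopes in $[-A,B]$.
\begin{lemma}\label{lem:loss}
Let $a\in\sC$ be non-negative and $S=S^\chi(\eta)$. Then
$$\int a\,dS\geq\int a\,d\eta-Ap_{\eta,\chi}-Bc_{\eta,\chi}.$$
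\end{lemma}
\begin{proof}
Suppose $a$ is the maximum of $0$ and finitely many affine functions in $\sC$. Then $a$ is the sum of a constant, a positive combination of put payoffs of total weight at most $A$, and a positive combination of call payoffs of total weight at most $B$. The claim follows from \eqref{eq:dominate} and $|S|=|\eta|$. A general $a$ is an increasing limit of such functions.
\end{proof}

\section{Convex payoffs}\label{sec:convex}
Fix probability measures $\mu_1\leq_c\dots\leq_c\mu_N$ in $\sM$ and non-negative $a_1,\dots,a_N\in\sC$. Set $\mu_0=0$, $P_n=P_{\mu_n}$ and $C_n=C_{\mu_n}$.

\subsection{Shadow models}
Starting from $\theta_0=0$, consider measures defined recursively by
\begin{equation}\label{eq:scheme}
\gamma_n=S^{\mu_n}(\theta_{n-1}),\qquad 0\leq\beta_n\leq\mu_n-\gamma_n,\qquad\theta_n=\gamma_n+\beta_n,
\end{equation}
where $\beta_n$ may be chosen freely within the stated bounds.

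\begin{lemma}\label{lem:model}
Given \eqref{eq:scheme}, there is a model with a stopping time $\tau$ such that, for every $n$,
$$\Prob(X_n\in\cdot\,,\tau=n)=\beta_n,\qquad\Prob(X_n\in\cdot\,,\tau\leq n)=\theta_n.$$
\end{lemma}
\begin{proof}
Draw $X_1$ from $\mu_1$. For $n\geq2$ use Lemma \ref{lem:split}. On $\{\tau<n\}$, obtain $X_n$ from $X_{n-1}$ by a martingale kernel taking $\theta_{n-1}$ to $\gamma_n$. On $\{\tau\geq n\}$, use a martingale kernel taking $\mu_{n-1}-\theta_{n-1}$ to $\mu_n-\gamma_n$. (The left-curtain kernels of \cite{BJ} are an explicit choice.) Once $X_n$ has been drawn, on $\{\tau\geq n\}$ set $\tau=n$ with conditional probability $\frac{d\beta_n}{d(\mu_n-\gamma_n)}(X_n)$. By induction the laws are as claimed. Moreover, $X$ is a martingale in the filtration generated by $(X_n,I_{\{\tau\leq n\}})$.
\end{proof}

Let $\sA$ be the set of \textit{plans}, that is, of $\alpha=(\alpha_1,\dots,\alpha_N)\in\sM^N$ with $\sum_n|\alpha_n|\leq1$. No relation between $\alpha$ and the marginals is required. The \textit{shadow model of $\alpha$} is given by Lemma \ref{lem:model} with
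$$
\beta_n=S^{\mu_n-\gamma_n}(\alpha_n).
$$
This is well defined since $|\mu_n-\gamma_n|=1-\sum_{j<n}|\alpha_j|\geq|\alpha_n|$. Write $p_n=p_{\alpha_n,\mu_n-\gamma_n}$ and $c_n=c_{\alpha_n,\mu_n-\gamma_n}$.

The total shifts can be computed without constructing the model. Let $U_0=\hat U_0=0$ and
\begin{equation}\label{eq:U}
U_n=(U_{n-1}+P_n-P_{n-1}-P_{\alpha_n})^c,\qquad \hat U_n=(\hat U_{n-1}+C_n-C_{n-1}-C_{\alpha_n})^c,
\end{equation}
and define
$$
\Phi(\alpha)=\sum_{n=1}^N\int a_n\,d\alpha_n+A\inf U_N+B\inf\hat U_N.
$$
Since $f\mapsto f^c$ is monotone and concave, $\Phi$ is concave on $\sA$.

\begin{lemma}\label{lem:penalty}
For $\alpha\in\sA$ we have $\inf U_N=-\sum_np_n$ and $\inf\hat U_N=-\sum_nc_n$. In the shadow model of $\alpha$, $\E[a_\tau(X_\tau)]\geq\Phi(\alpha)$.
\end{lemma}
\begin{proof}
By \eqref{eq:hull} and Lemmas \ref{lem:shadow} and \ref{lem:split},
$$
(P_n-P_{\theta_{n-1}}-P_{\alpha_n})^c=\big((P_n-P_{\theta_{n-1}})^c-P_{\alpha_n}\big)^c=(P_{\mu_n-\gamma_n}-P_{\alpha_n})^c=P_{\mu_n-\theta_n}-p_n.
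$$
By induction, $U_n=P_{\mu_n-\theta_n}-\sum_{j\leq n}p_j$. In the same way $\hat U_n=C_{\mu_n-\theta_n}-\sum_{j\leq n}c_j$, and the first claim follows. For the second, apply Lemma \ref{lem:loss} to each term of $\E[a_\tau(X_\tau)]=\sum_n\int a_n\,d\beta_n$.
\end{proof}

\subsection{The highest price and the cheapest hedge}
Let $\sH$ be the set of \textit{hedges}: sequences $\psi\in\sC^N$ with $\psi_n\geq\max\{a_n,\psi_{n+1}\}$ for all $n$, where $\psi_{N+1}=0$. The cost of $\psi$ is
$$
J(\psi)=\sum_{n=1}^N\int(\psi_n-\psi_{n+1})\,d\mu_n=\sum_{n=1}^N\int\psi_n\,d(\mu_n-\mu_{n-1}).
$$
Let $\psi_n'$ be the right derivative. For every path $(x_1,\dots,x_N)$ and every $j$,
\begin{equation}\label{eq:pathwise}
a_j(x_j)\leq\psi_j(x_j)\leq\sum_{n=1}^N(\psi_n-\psi_{n+1})(x_n)-\sum_{n>j}\psi_n'(x_{n-1})(x_n-x_{n-1}).
\end{equation}
Indeed, the terms of the first sum with $n<j$ are non-negative, and the others add up to $\psi_j(x_j)+\sum_{n>j}\{\psi_n(x_n)-\psi_n(x_{n-1})\}$. So the seller superhedges by buying the European claims $\psi_n-\psi_{n+1}$ and trading the asset only after exercise. Taking $j=\tau$ and expectations gives $V\leq J(\psi)$.

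\begin{theorem}\label{thm:convex}
We have
$$V=\max_{\alpha\in\sA}\Phi(\alpha)=\min_{\psi\in\sH}J(\psi).$$
The shadow model of any maximizer of $\Phi$ is optimal for \eqref{eq:main}.
\end{theorem}

\begin{corollary}\label{cor:finite}
Suppose each $a_n$ is the maximum of $0$ and $\ell$ affine functions. Then $\Phi$ has a maximizer in which each $\alpha_n$ has at most $\ell$ points in its support.
\end{corollary}
\begin{proof}
Take a maximizer. Split $\{a_n>0\}$ into at most $\ell$ intervals on which $a_n$ is affine. On each of them move the mass of $\alpha_n$ to its barycentre, and discard the mass on $\{a_n=0\}$. This preserves $\int a_n\,d\alpha_n$ and lowers $P_{\alpha_n}$ and $C_{\alpha_n}$. By \eqref{eq:U}, $\Phi$ does not decrease.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We already know that $\sup\Phi\leq V\leq\inf_\sH J$. Let $\sK$ be the set of pairs $(\alpha,\vartheta)\in\sM^N\times\sM^N$ with $\alpha_n\leq\mu_n$ and $\vartheta_n\leq\mu_n$ for all $n$. It is convex, and compact when the densities are given the weak$^*$ topology of $L^\infty(\mu_n)$. With $\vartheta_0=0$ and $\psi_{N+1}=0$, define on $\sK\times\sC^N$
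\begin{align*}
L(\alpha,\vartheta,\psi)&=\sum_n\Big\{\int a_n\,d\alpha_n+\int\psi_n\,d(\vartheta_n-\vartheta_{n-1}-\alpha_n)\Big\}\\
&=\sum_n\Big\{\int(a_n-\psi_n)\,d\alpha_n+\int(\psi_n-\psi_{n+1})\,d\vartheta_n\Big\}.
\end{align*}
This is affine and continuous in $(\alpha,\vartheta)$, and affine in $\psi$. By the minimax theorem \cite{Fan},
\begin{equation}\label{eq:minimax}
\max_{\sK}\inf_{\sC^N}L=\inf_{\sC^N}\max_{\sK}L.
\end{equation}

We first bound the right-hand side from below. Given $\psi\in\sC^N$, set $\tilde\psi_{N+1}=0$ and $\tilde\psi_n=\max\{\psi_n,a_n,\tilde\psi_{n+1}\}$. Then $\tilde\psi\in\sH$. Since $\tilde\psi_{n+1}\geq\psi_{n+1}$,
$$
\tilde\psi_n-\tilde\psi_{n+1}\leq(\max\{\psi_n,a_n\}-\psi_{n+1})^+\leq(a_n-\psi_n)^++(\psi_n-\psi_{n+1})^+.
$$
Integrating against $\mu_n$ and summing gives $J(\tilde\psi)\leq\max_\sK L(\cdot,\cdot,\psi)$. Hence the value of \eqref{eq:minimax} is at least $\inf_\sH J$.

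Now let $(\alpha,\vartheta)$ attain the left-hand side. As $\sC$ contains the constants and the infimum is finite, $|\vartheta_n|=|\vartheta_{n-1}|+|\alpha_n|$ for all $n$. In particular $\alpha\in\sA$. Let $\tilde p_n=p_{\vartheta_{n-1}+\alpha_n,\vartheta_n}$ and $\tilde c_n=c_{\vartheta_{n-1}+\alpha_n,\vartheta_n}$. Testing with $\psi_n(x)=A(k_n-x)^++B(x-k_n')^+$ and optimizing over $k_n,k_n'$, we find
\begin{equation}\label{eq:test}
\inf_{\sC^N}L(\alpha,\vartheta,\cdot)\leq\sum_n\Big\{\int a_n\,d\alpha_n-A\tilde p_n-B\tilde c_n\Big\}.
\end{equation}
The functions $\tilde U_n=P_{\mu_n-\vartheta_n}-\sum_{j\leq n}\tilde p_j$ are convex. By the definition of $\tilde p_n$ they satisfy
$$
\tilde U_n\leq\tilde U_{n-1}+P_n-P_{n-1}-P_{\alpha_n}.
$$
By induction $\tilde U_n\leq U_n$, and thus $-\sum_n\tilde p_n=\inf\tilde U_N\leq\inf U_N$. Likewise $-\sum_n\tilde c_n\leq\inf\hat U_N$. So the right-hand side of \eqref{eq:test} is at most $\Phi(\alpha)$. We conclude that $\inf_\sH J\leq\Phi(\alpha)\leq V\leq\inf_\sH J$. The optimality of the shadow model follows from Lemma \ref{lem:penalty}.

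It remains to find a cheapest hedge. By the convex order, $J(\psi)\geq\int\psi_1\,d\mu_1$ on $\sH$. Along a minimizing sequence the functions $0\leq\psi_N\leq\dots\leq\psi_1$ are therefore bounded at $0$, and they are uniformly Lipschitz. A subsequence converges locally uniformly to an element of $\sH$, and the costs converge by dominated convergence.
\end{proof}

\section{The American put}\label{sec:put}
In this section the payoffs are given by \eqref{eq:put}, so that Section \ref{sec:convex} applies with $A=q_1$ and $B=0$. We set $q_{N+1}=0$.

\subsection{Threshold models}
The next definition and lemma will also be used with $[0,T]$ as the set of dates, and so we denote dates by $t$. A \textit{profile} is a non-decreasing (and right-continuous) function $t\mapsto m_t\in[0,1]$.

\begin{defn}\label{def:adm}
A family of functions $G_t:\R\to\R_+$ is $m$-admissible if it is non-decreasing in $t$ and each $C_t-G_t$ is convex with slopes at least $m_t-1$. We write $G^m$ for the pointwise infimum of all $m$-admissible families, and $y^m_t=\inf_k\{G^m_t(k)+m_tk\}$.
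\end{defn}
The family $G_t=C_t$ is admissible. Convexity and lower bounds on slopes are preserved by suprema, so $G^m$ is itself admissible.

\begin{lemma}\label{lem:compare}
In any model, let $\tau$ be a stopping time and $m_t=\Prob(\tau\leq t)$. Then
$$
\E[(X_t-k)^+;\tau\leq t]\geq G^m_t(k),\qquad\E[X_t;\tau\leq t]\geq y^m_t.
$$
If the first inequality is an equality for all $k$, then so is the second.
\end{lemma}
\begin{proof}
The left-hand side of the first inequality is non-decreasing in $t$, by Jensen's inequality. Subtracting it from $C_t$ leaves the call potential of a measure of mass $1-m_t$. So it is $m$-admissible. The rest follows from \eqref{eq:mean}.
\end{proof}

We return to the dates $1,\dots,N$, with $m_0=0$. For $f:\R\to\R_+$ and $\lambda\geq0$, the largest convex minorant of $f$ with slopes at least $-\lambda$ is
\begin{equation}\label{eq:slope}
f^{c,\lambda}(k)=\inf_{z\geq k}\{f^c(z)+\lambda(z-k)\}.
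\end{equation}
By induction on $n$, the least admissible family is given by \eqref{eq:introG}, that is,
\begin{equation}\label{eq:G}
G^m_0=0,\qquad G^m_n=C_n-(C_n-G^m_{n-1})^{c,1-m_n}.
\end{equation}

The \textit{threshold model of $m$} is given by Lemma \ref{lem:model}, where $\beta_n$ is the leftmost part of $\mu_n-\gamma_n$ of mass $m_n-m_{n-1}$. Thus there are levels $b_n\in[-\infty,\infty]$ such that the holder exercises at the first date with $X_n<b_n$, and possibly, with some probability, when $X_n=b_n$. If the marginals have no atoms, then $\tau=\min\{n:X_n<b_n\}$ and the natural filtration of $X$ suffices.

\begin{remark}
If the marginals live on $\R_+$, then \eqref{eq:shadow} shows that this is the shadow model of the plan $\alpha_n=(m_n-m_{n-1})\delta_0$. In other words, we plan to exercise at price zero, which is in general infeasible, and the shift $p_n=\E[X_n;\tau=n]$ records the price at which exercise actually takes place.
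\end{remark}

\begin{lemma}\label{lem:threshold}
In the threshold model of $m$ we have $\Prob(\tau\leq n)=m_n$, and equality holds in Lemma \ref{lem:compare}.
\end{lemma}
\begin{proof}
Let $\eta\in\sM$, and let $\eta_\lambda$ be its rightmost part of mass $\lambda\leq|\eta|$. We claim that $C_{\eta_\lambda}=(C_\eta)^{c,\lambda}$. This is immediate from \eqref{eq:slope} if $\lambda\in\{0,|\eta|\}$. Otherwise there is $b\in\R$ such that $C_{\eta_\lambda}$ equals $C_\eta$ on $[b,\infty)$ and has slope $-\lambda$ on $(-\infty,b]$, and no minorant of $C_\eta$ with slopes at least $-\lambda$ can be larger.

Clearly $|\theta_n|=m_n$. Suppose $C_{\theta_{n-1}}=G^m_{n-1}$. By Lemmas \ref{lem:shadow} and \ref{lem:split}, $C_{\mu_n-\gamma_n}=(C_n-G^m_{n-1})^c$. Since $\mu_n-\theta_n$ is the rightmost part of $\mu_n-\gamma_n$ of mass $1-m_n$, the claim and \eqref{eq:G} give $C_{\theta_n}=G^m_n$.
\end{proof}

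Define
$$
\Psi(m)=\sum_{n=1}^N\big\{K_n(m_n-m_{n-1})-(q_n-q_{n+1})y^m_n\big\}.
$$
\begin{theorem}\label{thm:put}
The function $\Psi$ is concave, and $V=\max_m\Psi(m)$. The threshold model of any maximizer is optimal for \eqref{eq:main}.
\end{theorem}
\begin{proof}
In any model, $\E[X_j;\tau=j]=\E[X_n;\tau=j]$ for $n\geq j$. Writing $q_j=\sum_{n\geq j}(q_n-q_{n+1})$, we obtain
\begin{equation}\label{eq:linear}
\E[K_\tau-q_\tau X_\tau;\tau\leq N]=\sum_{n=1}^N\big\{K_n\Prob(\tau=n)-(q_n-q_{n+1})\E[X_n;\tau\leq n]\big\}.
\end{equation}
In the threshold model of $m$ this equals $\Psi(m)$, by Lemma \ref{lem:threshold}. Hence $\Psi(m)\leq\E[a_\tau(X_\tau)]\leq V$.

Conversely, take an optimal model and stopping time, which exist by Theorem \ref{thm:convex}. Redefine $\tau=\infty$ wherever the payoff is zero. The left-hand side of \eqref{eq:linear} is then $V$. Since $q_n\geq q_{n+1}$, Lemma \ref{lem:compare} bounds the right-hand side by $\Psi(m)$, where $m_n=\Prob(\tau\leq n)$.

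Finally, a convex combination of admissible families is admissible for the corresponding combination of profiles. So $G^m_n(k)$ is convex in $m$. By Lemma \ref{lem:threshold} and \eqref{eq:mean}, $y^m_n=\lim_{k\to-\infty}\{G^m_n(k)+m_nk\}$ is convex in $m$ as well.
\end{proof}

\subsection{Hedging with finitely many strikes}
Reading \eqref{eq:G} backwards in time produces the hedge. Each strike is replaced by two points that realize the convex hull at the previous date.

\begin{theorem}\label{thm:strikes}
There is $\psi\in\sH$ with $J(\psi)=V$ such that each $\psi_n$ is piecewise linear with at most $(N+2)2^{N-n+1}$ kinks.
\end{theorem}
\begin{proof}
Call $\rho=(\rho_1,\dots,\rho_N)\in\sM^N$ a \textit{tree} if $|\rho_n|=q_n$, the support of $\rho_n$ has fewer than $2^{N-n+1}$ points, and $C_{\rho_1}\geq\dots\geq C_{\rho_N}$. Set $\rho_{N+1}=0$. For a convex combination $\rho$ of trees define
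$$
I(\rho)=\sum_n\int(P_n-P_{n-1})\,d\rho_n,\qquad\Lambda(m,\rho)=I(\rho)+\sum_n(m_n-m_{n-1})(K_n-\overline{\rho_n}).
$$

We first show that $\inf_\rho\Lambda(m,\rho)\leq\Psi(m)$ for every profile $m$. Write $\lambda_n=1-m_n$, $W_n=C_n-G^m_n$ and $F_n=W_{n-1}+C_n-C_{n-1}$, so that $W_0=0$ and $W_n=F_n^{c,\lambda_n}$. By \eqref{eq:slope},
\begin{equation}\label{eq:twoatoms}
W_n(k)=\inf_\pi\Big\{\int F_n\,d\pi+\lambda_n(\overline\pi-k)\Big\},
\end{equation}
where $\pi$ runs over probability measures on at most two points with $\overline\pi\geq k$. Moreover $W_n=C_{\mu_n-\theta_n}$ by Lemma \ref{lem:threshold}, so that \eqref{eq:mean} gives
\begin{equation}\label{eq:oneatom}
\overline{\mu_1}-y^m_n=\inf_k\{W_n(k)+\lambda_nk\}=\inf_k\{F_n(k)+\lambda_nk\}.
\end{equation}
Fix $\epsilon>0$. For $n=N,\dots,1$, build $\rho_n$ from $\rho_{n+1}$ as follows. Replace each atom by a nearly optimal $\pi$ in \eqref{eq:twoatoms}, scaled to the same mass. Then add an atom of mass $q_n-q_{n+1}$ at a nearly optimal point for the last infimum in \eqref{eq:oneatom}. Since $C_\pi\geq C_{\delta_k}$ when $\overline\pi\geq k$, the result is a tree, and we can arrange that
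$$
\int F_n\,d\rho_n+\lambda_n(\overline{\rho_n}-\overline{\rho_{n+1}})\leq\int W_n\,d\rho_{n+1}+(q_n-q_{n+1})(\overline{\mu_1}-y^m_n)+\epsilon.
$$
On summing over $n$, the terms involving $W$ cancel. Put-call parity gives
$$\sum_n\int(C_n-C_{n-1})\,d\rho_n=I(\rho)+q_1\overline{\mu_1}-\overline{\rho_1},$$
while $\sum_n\lambda_n(\overline{\rho_n}-\overline{\rho_{n+1}})=\overline{\rho_1}-\sum_n(m_n-m_{n-1})\overline{\rho_n}$. It follows that $\Lambda(m,\rho)\leq\Psi(m)+N\epsilon$, as required.

The function $\Lambda$ is affine in each variable, and the profiles form a compact simplex. By the minimax theorem and Theorem \ref{thm:put}, for each $\epsilon>0$ there is a convex combination $\rho$ of trees with
$$
\max_m\Lambda(m,\rho)=I(\rho)+d\leq V+\epsilon,\qquad\textrm{where }d=\max_n(K_n-\overline{\rho_n})^+.
$$
Only the vector $(I(\rho),\overline{\rho_1},\dots,\overline{\rho_N})\in\R^{N+1}$ enters here. By Carath\'eodory's theorem we may thus assume that $\rho$ combines at most $N+2$ trees. Set $\psi_n=C_{\rho_n}+d$. Then $\psi_n(x)\geq(\overline{\rho_n}-q_nx)^++d\geq a_n(x)$, so $\psi\in\sH$. Since $\int C_\eta\,d\chi=\int P_\chi\,d\eta$, we have $J(\psi)=I(\rho)+d\leq V+\epsilon$.

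Let $\epsilon\to0$ and extract a limit as in the proof of Theorem \ref{thm:convex}. The second derivatives converge vaguely, so the bound on the number of kinks is preserved.
\end{proof}

\subsection{Dependence of the model on the strikes}
\begin{proposition}\label{prop:nouniversal}
Let $N=3$, $q_1=q_2=q_3=1$ and
$$
\mu_1=\delta_3,\qquad\mu_2=\tfrac14\delta_1+\tfrac14\delta_3+\tfrac12\delta_4,\qquad\mu_3=\tfrac3{16}\delta_0+\tfrac18\delta_2+\tfrac{11}{16}\delta_4.
$$
No model is optimal both for the strikes $(\frac52,\frac52,2)$ and for the strikes $(\frac{13}4,2,2)$.
\end{proposition}
In particular, the two-date result of \cite{HN19} cannot be extended by replacing the left-curtain coupling with a multiperiod left-monotone transport of \cite{NST}.
\begin{proof}
In every model $X_3=4$ on $\{X_2=4\}$. There is a model in which the second step sends $1$ to $\{0,2\}$ and $3$ to $\{0,4\}$, and one in which it sends $1$ to $\{0,4\}$ and $3$ to $\{2,4\}$. The quantity $z=\Prob(X_2=3,X_3=2)$ equals $0$ in the first and $\frac18$ in the second.

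Consider the strikes $(\frac52,\frac52,2)$. On $\{X_2=1\}$, exercising at date $2$ pays $\frac32$, and waiting pays $2\Prob(X_3=0\,|\,\sF_2)\leq\frac32$. Elsewhere early exercise pays nothing. So the price in a given model is $\frac38+2\Prob(X_2=3,X_3=0)$, which equals $\frac12-z$ by the martingale property. Every optimal model therefore has $z=0$.

Now consider $(\frac{13}4,2,2)$. Let $E=\{\tau=1\}$, $u=\Prob(E,X_3=0)$ and $v=\Prob(E,X_3=2)$. From $\E[X_3-3;E]=0$ we get $\Prob(E)=4u+2v$. By Jensen's inequality, exercising at date $2$ is no better than waiting. Hence
$$
\E[a_\tau(X_\tau)]\leq\tfrac14\Prob(E)+2\big(\tfrac3{16}-u\big)=\tfrac38+\tfrac v2-u\leq\tfrac7{16}.
$$
The bound is attained in the second model above if the event $E=\{X_2=3\}$ is revealed at date $1$, which preserves the martingale property. So any optimum has $u=0$ and $v=\frac18$. Then $X_3\geq2$ on $E$, so $X_2\geq2$ on $E$, and also $\{X_3=2\}\subseteq E$ almost surely. This forces $z=\frac18$.
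\end{proof}

\section{Continuous exercise}\label{sec:cont}
Let $(\mu_t)_{t\in[0,T]}$ be probability measures in $\sM$, increasing in convex order and weakly right-continuous. A model is now a c\`adl\`ag martingale with these marginals, and stopping times take values in the compact space $[0,T]\cup\{\infty\}$. The payoffs $a_t\in\sC$ are non-negative and satisfy
$$
|a_t(x)-a_s(x)|\leq\omega(|t-s|)(1+|x|)
$$
for a non-decreasing $\omega$ with $\omega(0+)=0$. We again write $V$ for the value of \eqref{eq:main}.

For a partition $D=\{0=t_1<\dots<t_N=T\}$ with mesh $|D|$, let $V_D$ be the value of the problem with marginals $\mu_{t_n}$ and payoffs $a_{t_n}$. Let $\hat V_D$ be the value with the payoffs $\hat a_1=a_0$ and $\hat a_n=\sup_{t\in(t_{n-1},t_n]}a_t$, which also belong to $\sC$. If $\psi$ is a hedge for $\hat a$ and $t\in(t_{n-1},t_n]$, then
$$
a_t(x_t)\leq\psi_n(x_t)\leq\psi_n(x_{t_n})-\psi_n'(x_t)(x_{t_n}-x_t).
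$$
Together with \eqref{eq:pathwise}, this shows that $\psi$ superhedges the continuously exercisable option along every path. By optional sampling and Theorem \ref{thm:convex},
\begin{equation}\label{eq:sandwich}
V\leq\hat V_D\leq V_D+\omega(|D|)\Big(1+\int|x|\,\mu_T(dx)\Big).
\end{equation}
In what follows, $D_1\subseteq D_2\subseteq\cdots$ are partitions with $|D_j|\to0$, and $D_\infty$ is their union.

\begin{theorem}\label{thm:cont}
An optimal model and stopping time exist, and $V=\lim_jV_{D_j}=\inf_D\hat V_D$. In particular, $V$ is the infimum of the costs of superhedges that use finitely many maturities.
\end{theorem}

For the put, let $a_t(x)=(K_t-q_tx)^+$, where $K$ and $q$ are continuous and $q$ is positive and non-increasing. With $G^m$ and $y^m$ as in Definition \ref{def:adm}, and $m_{0-}=0$, set
$$
\Psi(m)=\int_{[0,T]}K_t\,dm_t-q_Ty^m_T+\int_0^Ty^m_t\,dq_t.
$$
\begin{theorem}\label{thm:contput}
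For every profile $m$ there is a model with a stopping time $\tau$ such that
\begin{equation}\label{eq:attain}
\Prob(\tau\leq t)=m_t,\qquad\E[(X_t-k)^+;\tau\leq t]=G^m_t(k),\qquad t\in[0,T],\ k\in\R.
\end{equation}
The function $\Psi$ is concave and $V=\max_m\Psi(m)$. For a maximizer $m$, any pair $(X,\tau)$ satisfying \eqref{eq:attain} is optimal.
\end{theorem}

Both proofs use the following compactness statement.
\begin{lemma}\label{lem:compact}
For each $j$ let $X^j$ be a model with dates $D_j$, let $\tau^j$ be a stopping time, and set $Y^j=X^j_{\tau^j\wedge T}$. There are a continuous-time model $X$, a stopping time $\tau$ and a random variable $Y$ such that $\E[X_{\tau\wedge T}\,|\,\tau,Y]=Y$ and, along a subsequence, the finite-dimensional laws of $(\tau^j,Y^j,(X^j_t)_{t\in D_\infty})$ converge to those of $(\tau,Y,(X_t)_{t\in D_\infty})$.
\end{lemma}
\begin{proof}
All the $Y^j$ and $X^j_t$ are conditional expectations of variables with law $\mu_T$. They are thus uniformly integrable, and a subsequential limit exists. For $s\in D_\infty$, let $\sF^0_s$ be generated by $(s-\tau)^+$, $(s-\tau)^+Y$ and the $X_u$ with $u\in D_\infty\cap[0,s]$. These $\sigma$-algebras increase with $s$.

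Let $h$ be a bounded continuous function of finitely many of these generators. The identity $\E[(X_T-X_s)h]=0$ holds in the $j$th model for large $j$, and passes to the limit. So $X$ is an $\sF^0$-martingale on $D_\infty$. In the same way $\E[X_T\,|\,\tau,Y]=Y$.

For $t<T$ let $\sF_t$ be the completion of $\bigcap_{s>t}\sF^0_s$, and let $\sF_T$ be the whole $\sigma$-algebra. The right limits $X_{t+}$ along $D_\infty$, together with $X_T$, form a c\`adl\`ag $\sF$-martingale. Its marginals are $\mu_t$, by right-continuity. For $t\in D_\infty\setminus\{T\}$ we have $\E[X_{t+}\,|\,\sF^0_t]=X_t$ and both variables have the same law, so they agree almost surely. Finally, $\tau$ is an $\sF$-stopping time and $(\tau,Y)$ is $\sF_{\tau\wedge T}$-measurable. Optional sampling gives $\E[X_{\tau\wedge T}\,|\,\tau,Y]=\E[X_T\,|\,\tau,Y]=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Apply Lemma \ref{lem:compact} to optimizers for $V_{D_j}$, along a subsequence realizing $\limsup_jV_{D_j}$. By uniform integrability and Jensen's inequality,
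$$
\limsup_jV_{D_j}=\E[a_\tau(Y)]\leq\E[a_\tau(X_\tau)]\leq V.
$$
On the other hand, \eqref{eq:sandwich} gives $V\leq\inf_D\hat V_D\leq\liminf_jV_{D_j}$. So equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contput}]
Choose the partitions so that $D_\infty$ contains the countably many discontinuities of $m$ and of $t\mapsto\mu_t$. Let $(X^j,\tau^j)$ be the threshold model of $m|_{D_j}$, and let $G^j$ be given by \eqref{eq:G} on $D_j$. The restriction of $G^m$ to $D_j$ is admissible, so $G^j_t\leq G^m_t$ for $t\in D_j$.

Let $(X,\tau)$ be a limit as in Lemma \ref{lem:compact}, and write $\tilde G_t(k)=\E[(X_t-k)^+;\tau\leq t]$. Since $\Prob(\tau^j\leq t)=m_t$ on $D_j$, the distribution function of $\tau$ is $m$. Let $t\in D_\infty$. As $[0,t]$ is closed, any weak limit of the measures $\Prob(X^j_t\in\cdot\,,\tau^j\leq t)$ is dominated by $\Prob(X_t\in\cdot\,,\tau\leq t)$. Both have mass $m_t$, so they coincide. By uniform integrability and Lemma \ref{lem:threshold}, $\tilde G_t=\lim_jG^j_t\leq G^m_t$.

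Now let $t\notin D_\infty$, and let $s\in D_\infty$ with $s<t$. Then $\tilde G_s\leq G^m_s\leq G^m_t$. Jensen's inequality on $\{\tau>s\}$ gives
$$
\tilde G_t(k)-\tilde G_s(k)\leq C_t(k)-C_s(k)+\E[(X_t-k)^+;s<\tau\leq t].
$$
The right-hand side tends to zero as $s\uparrow t$, because $\mu$ and $m$ are continuous at $t$. Thus $\tilde G\leq G^m$ at all dates, and Lemma \ref{lem:compare} yields \eqref{eq:attain}.

In any model, set $m_t=\Prob(\tau\leq t)$ and $\tilde y_t=\E[X_t;\tau\leq t]=\E[X_T;\tau\leq t]$. Using $q_\tau=q_T-\int_\tau^Tdq_t$, optional sampling and Fubini's theorem,
$$
\E[K_\tau-q_\tau X_\tau;\tau\leq T]=\int_{[0,T]}K_t\,dm_t-q_T\tilde y_T+\int_0^T\tilde y_t\,dq_t.
$$
By Lemma \ref{lem:compare} this is at most $\Psi(m)$, with equality under \eqref{eq:attain}. The remaining claims follow as in the proof of Theorem \ref{thm:put}, with Theorem \ref{thm:cont} supplying an optimal model.
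\end{proof}

We close with a case in which the maximization can be carried out by hand.
\begin{corollary}\label{cor:BS}
Let $\mu_t$ be the law of $x_0\exp(\sigma\sqrt t\,Z-\sigma^2t/2)$, where $Z$ is standard normal with density $\varphi$. Let $a_t(x)=(Ke^{-rt}-x)^+$ with $K>0$ and $r\geq0$. If $\log(x_0/K)\geq\sqrt{\sigma^2T+\sigma^4T^2/4}$, then
$$
V=\int_0^T\frac{\sigma Ke^{-rt}}{2\sqrt t}\,\varphi\Big(\frac{\log(x_0/K)+(r-\sigma^2/2)t}{\sigma\sqrt t}\Big)\,dt.
$$
\end{corollary}
\begin{proof}
The logarithm of the density of $\mu_t$ at $x>0$ has time derivative
$$\frac{\log^2(x/x_0)-\sigma^2t-\sigma^4t^2/4}{2\sigma^2t^2}.$$
So the restriction of $\mu_t$ to $(-\infty,K]$ increases with $t\in[0,T]$. Fix a partition $D$ and index everything by $n$, with $K_n=Ke^{-rt_n}$. In \eqref{eq:scheme} take $\beta_n=(\mu_n-\mu_{n-1})|_{(-\infty,K_n]}$. This is allowed, since inductively $\theta_{n-1}\leq\mu_{n-1}|_{(-\infty,K]}\leq\mu_n$ and hence $\gamma_n=\theta_{n-1}$. The resulting expected payoff is $\sum_n\int a_n\,d(\mu_n-\mu_{n-1})$, which is also the cost of the hedge $\psi_n=a_n$. Therefore
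$$V_D=\sum_n\{P_n(K_n)-P_{n-1}(K_n)\}.$$
Here the first term vanishes, as $K<x_0$. By Theorem \ref{thm:cont} and dominated convergence, $V=\int_0^T(\partial_tP_{\mu_t})(Ke^{-rt})\,dt$. The Black--Scholes formula for $P_{\mu_t}$ gives the stated integrand.
\end{proof}

\begin{remark}
In general we do not have a closed formula for the maximizer of the concave function $\Psi$. We also do not claim that the bound in Theorem \ref{thm:strikes} is sharp, or that the infimum over hedges in Theorem \ref{thm:cont} is attained.
\end{remark}

\end{document}
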